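\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pile}{\operatorname{pile}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Proportional Fairness with Release Dates:\\ Better Guarantees on Submodular Polytopes and a Lower Bound Above 2}
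\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Polytope Scheduling Problem (PSP), a scheduler repeatedly picks processing rates for its jobs from a packing polytope. We consider nonclairvoyant algorithms for weighted completion time. J\"ager, Lindermayr, and Zondervan (2026) proved that Proportional Fairness (PF) is $2$-competitive on support-submodular polytopes if all jobs arrive together, and $3$-competitive with arbitrary release dates. On a single machine, the optimal ratio is $2$ in both settings. \emph{How much do release dates cost on richer polytopes?}

We lower the ratio of PF with release dates from $3$ to $2.632$ on all support-submodular polytopes, and hence on unrelated machines. If the support function is submodular on the whole nonnegative orthant, as for polymatroids, related machines, restricted assignment, and generalized flows, we lower it to $9/4$. This is within three percent of the known lower bound of $2.19$ for PF. The main tool is a maximal inequality for the prices of PF, which we derive from a rearrangement inequality and then apply to its own error term.

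We also show that the ratio $2$ cannot be reached. With release dates, no randomized nonclairvoyant algorithm is $2.005$-competitive, even for unit weights on $15$ machines with restricted assignment.
\end{abstract}

\section{Introduction}

A scheduler in a running system knows neither the jobs that are still to come nor the work left in the jobs it holds. The Polytope Scheduling Problem (PSP) of Im, Kulkarni, and Munagala~\cite{IKM18} lets us study both difficulties in many machine environments at once. Job $j\in[n]$ has a weight $w_j$, a release date $r_j$, and a processing requirement $p_j$. At each time, the scheduler picks a vector of processing rates from a downward-closed polytope $\cP\subseteq\RR^n_{\ge0}$. A \emph{nonclairvoyant} scheduler first hears of job $j$ at time $r_j$ and learns $p_j$ only at the completion time $C_j$. Our objective is the weighted completion time $\sum_j w_jC_j$.

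The standard algorithm for PSP is \emph{Proportional Fairness} (PF), which maximizes $\sum_j w_j\log y_j$ over the rates $y_j$ of the active jobs. J\"ager, Lindermayr, and Zondervan~\cite{JLZ26a} introduced the class of \emph{support-submodular} polytopes, which contains unrelated machines and polymatroids. For this class, the following is known.
\begin{itemize}
\item \textbf{Uniform release dates.} PF is $2$-competitive~\cite[Theorem~1.3]{JLZ26a}. No nonclairvoyant algorithm does better, even on one machine~\cite{MPT94}.
\item \textbf{Arbitrary release dates.} PF is $3$-competitive~\cite[Theorem~1.3]{JLZ26a}, and its ratio is at least $2.19$ on one machine~\cite{JLM26}. On one machine, the rule Weighted Shortest Elapsed Time First is $2$-competitive~\cite{JSSW}. No lower bound above $2$ was known for general algorithms.
\end{itemize}
So the first setting is settled, while the second leaves two questions.
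\begin{quote}
\emph{How much does PF lose when jobs arrive over time? Can some other algorithm keep the single-machine ratio of $2$ on all support-submodular polytopes?}
\end{quote}

\subsection{Our Results}

Let $h_\cP(x)=\max_{y\in\cP}\langle x,y\rangle$ be the support function of $\cP$. We write $\vee$, $\wedge$, and $\odot$ for the coordinate-wise maximum, minimum, and product.

\begin{definition}[\cite{JLZ26a,KT03}]\label{def:classes}
The polytope $\cP$ is \emph{support submodular} if the set function $U\mapsto h_\cP(x\odot\mathbf 1_U)$ is submodular for each $x\in\RR^n_{\ge0}$. It is \emph{lattice submodular} if
\[
h_\cP(x\vee x')+h_\cP(x\wedge x')\le h_\cP(x)+h_\cP(x')\qquad\text{for all }x,x'\in\RR^n_{\ge0}.
\]
\end{definition}

The second condition implies the first. It holds for polymatroids, which include related machines and restricted assignment, and for generalized flow scheduling. Unrelated machines satisfy the first condition but in general not the second. These facts are proved in~\cite[Section~4]{JLZ26a}.

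\paragraph{Support-submodular PSP.}
Our first result improves the ratio of $3$ under the same hypothesis.

\begin{theorem}\label{thm:support}
In support-submodular PSP with arbitrary release dates, PF is $2.632$-competitive for weighted completion time.
\end{theorem}

On unrelated machines with preemption and migration, PF therefore beats the ratio of $3$ that Bienkowski, Kraska, and Liu~\cite{BKL21} obtained with a deterministic \emph{clairvoyant} algorithm.

\paragraph{Lattice-submodular PSP.}
Our main technical result comes close to determining the ratio of PF under the second condition.

\begin{theorem}\label{thm:lattice}
In lattice-submodular PSP with arbitrary release dates, PF is $9/4$-competitive for weighted completion time.
\end{theorem}

A single machine is lattice submodular, so the ratio of PF on this class lies between $2.19$ and $2.25$. The proof needs lattice submodularity only for the rates of the schedule that PF is compared with. This has the following consequence.

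\begin{corollary}\label{cor:nonmigratory}
On unrelated machines with arbitrary release dates, the weighted completion time of PF is at most $9/4$ times that of every preemptive schedule without migration.
\end{corollary}

\paragraph{A lower bound for all algorithms.}
The answer to the second question is no.

\begin{theorem}\label{thm:lower}
With release dates, every randomized nonclairvoyant algorithm for total completion time has competitive ratio greater than $2.005$, even on $15$ machines with restricted assignment.
\end{theorem}

Restricted assignment admits the ratio $2$ without release dates~\cite{JLM26}, and one machine admits it with release dates~\cite{JSSW}. It is the combination of the two features that makes the problem harder. Table~\ref{tab} collects the bounds. We do not determine the exact ratios, and we do not obtain $9/4$ on unrelated machines against schedules that migrate jobs.

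\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\toprule
& previous & this paper\\
\midrule
upper bound for PF, support-submodular polytopes & $3$ \cite{JLZ26a} & $2.632$\\
upper bound for PF, lattice-submodular polytopes & $3$ \cite{JLZ26a} & $2.25$\\
lower bound for all algorithms, either class & $2$ \cite{MPT94} & $2.005$\\
\bottomrule
\end{tabular}
\caption{Nonclairvoyant weighted completion time with arbitrary release dates.}
\label{tab}
\end{table}

\subsection{Further Related Work}

\paragraph{General polytopes.}
With release dates, the ratio of PF on arbitrary polytopes was bounded by a constant in~\cite{IKM18}, by $27$ in~\cite{JLM26}, and by $4$ in~\cite{JLZ26a}. These analyses average the prices of PF over future times, and our Section~\ref{sec:support} follows this idea with different weights. A lower bound of $2+10^{-5}$ for graph scheduling appears in~\cite{JLZ26a}, but its polytope is not support submodular. Blue, Im, and Lindermayr~\cite{BIL26} give a black-box way to add release dates that doubles the competitive ratio.

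\paragraph{Flow time.}
A recent sequel to~\cite{JLZ26a} uses monotone prices to obtain a scalable algorithm for weighted flow time on support-submodular polytopes~\cite{JLZ26b}. That guarantee requires extra speed. All our results are at unit speed, and the prices we use are not monotone.

\paragraph{Submodularity on lattices.}
Kashiwabara and Takabatake~\cite{KT03} studied polyhedra with a submodular support function. The rearrangement inequality that we use is due to Lorentz~\cite{Lor53}. Bach~\cite{Bac19} treats it as a continuous analogue of the convexity of the Lov\'asz extension.

\subsection{Paper Organization}
Section~\ref{sec:overview} outlines the arguments, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:support} proves Theorem~\ref{thm:support}. Section~\ref{sec:lattice} proves Theorem~\ref{thm:lattice} and Corollary~\ref{cor:nonmigratory}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

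\section{Technical Overview}\label{sec:overview}

Let $F=\sum_jw_j(C_j-r_j)$ be the weighted flow time of PF, and let $h=h_\cP$. At time $t$, an active job with rate $y_j(t)$ has the \emph{price} $q_j(t)=w_j/y_j(t)$. The optimality conditions of PF give $\int h(q(t))\dd t\le F$. Both upper bounds turn these prices into lower bounds on the optimum.

\subsection{Support-Submodular PSP}

The ratio $3$ in~\cite{JLZ26a} is the sum of the estimates $F\le2\,\OPT$ and $\sum_jw_jr_j\le\OPT$. We keep the first and replace the second. If PF completes a job much later than the optimal schedule does, then the job has a high price for a long time in between. Averaging the prices over future times makes this precise and yields
\[
\PF\le1.5396\cdot\OPT+0.5462\cdot F
\]
on every polytope. Support submodularity enters only through $F\le2\,\OPT$.

\subsection{Lattice-Submodular PSP}

To prove a ratio $k+1$, it suffices to find vectors $\beta(s)\ge0$ with
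\begin{equation}\label{eq:goal}
\beta_j(s)\ge\frac{w_j}{p_j}\bigl(2C_j-r_j-(k+1)s\bigr)\quad\text{for }s\ge r_j,
\qquad\text{and}\qquad\int_0^\infty h(\beta(s))\dd s\le F.
\end{equation}
The quantity $p_j/w_j$ is the integral of $1/q_j$ over the lifetime of job $j$. So \eqref{eq:goal} is a maximal inequality for harmonic means of the prices.

\paragraph{Sorting.}
Lattice submodularity says that sorting a collection of vectors in each coordinate does not increase the sum of their $h$-values. Sorting all vectors $\theta q(t)$ with $\theta\in[0,2]$ proves \eqref{eq:goal} for $k=2$, which is again the ratio $3$. This is wasteful because it pays for job $j$ at times $s<r_j$.

\paragraph{A stack of limited depth.}
We instead sweep backwards in time and maintain a sorted stack of vectors whose total mass at time $s$ is at most $ks$. Its bottom vector is $\beta(s)$. The shrinking depth releases this vector at rate $k$, but we need it at rate $k+1$. The current prices supply the difference, except for jobs whose current price is small compared with $\beta_j(s)$.

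For such jobs, the stack also loses mass at its top, and we can use this mass. Top vectors are larger than bottom vectors, so we scale them down and spread them over a greater mass. This covers most of the deficit. What remains is a simpler maximal function, to which the same argument applies. Two rounds suffice for $k=5/4$.

\subsection{The Lower Bound}

Several classes of jobs compete for a few shared machines, and each class also has a private machine. Shortly after time $0$, many more jobs arrive in one random class. Until then, an online algorithm spends most of the shared capacity on classes that will not need it. With exponential processing requirements, the instance would have ratio $2$ if all jobs were present from the start. The misplaced capacity costs the algorithm an amount linear in the release date. The optimal schedule can fill the initial period with short jobs of the right class, and its loss is of lower order.

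\section{Preliminaries}\label{sec:prelim}

\paragraph{Schedules.}
The rate polytope is $\cP=\{y\in\RR^n_{\ge0}\mid By\le\mathbf 1\}$ for a nonnegative matrix $B$ without zero columns. A schedule is a measurable map $t\mapsto y(t)\in\cP$ in which job $j$ receives $p_j$ units of processing, all during $[r_j,C_j)$. We call the job \emph{active} during this interval. All weights are positive. We also assume $p_j>0$, since a job with $p_j=0$ adds $w_jr_j$ to the cost of every schedule and does not affect PF. We write $\PF$ and $\OPT$ for the weighted completion time of PF and the optimal one, and $a^+=\max\{a,0\}$.

\paragraph{Prices.}
From now on, $y(t)$, $C_j$, and the active set $A(t)$ refer to the PF schedule. Its rates change only at the finitely many \emph{events}, which are the release dates and completion times. Put $q_j(t)=w_j/y_j(t)$ for $j\in A(t)$, and $q_j(t)=0$ otherwise. Then
\begin{equation}\label{eq:size}
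\int_{r_j}^{C_j}\frac{\dd t}{q_j(t)}=\frac{p_j}{w_j}.
\end{equation}
First-order optimality of the PF rates means that $\langle q(t),\hat y\rangle\le\sum_{j\in A(t)}w_j$ for every $\hat y\in\cP$~\cite{IKM18}.

\paragraph{The comparison schedule.}
Fix any schedule $y^*$ with completion times $C_j^*$. Let $\cQ\subseteq\cP$ be a downward-closed polytope that contains all its rate vectors, and let $h=h_\cQ$. Only Corollary~\ref{cor:nonmigratory} uses $\cQ\ne\cP$. On $\RR^n_{\ge0}$, the function $h$ is nondecreasing, positively homogeneous, and subadditive. By first-order optimality,
\begin{equation}\label{eq:price}
\int_0^\infty h(q(t))\dd t\le F:=\sum_jw_j(C_j-r_j).
\end{equation}
We compare the two schedules through the following form of weak duality.

\begin{lemma}\label{lem:budget}
Let $a_1,\dots,a_n\in\RR$, and let $x(s)\in\RR^n_{\ge0}$ be measurable in $s$. If $x_j(s)\ge w_ja_j/p_j$ for every $j$ and almost every $s\in[r_j,C_j^*)$, then $\sum_jw_ja_j\le\int_0^\infty h(x(s))\dd s$.
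\end{lemma}
\begin{proof}
We have $w_ja_j\le\int x_j(s)y_j^*(s)\dd s$. Sum over $j$ and use $\langle x(s),y^*(s)\rangle\le h(x(s))$.
\end{proof}

\section{Support-Submodular PSP}\label{sec:support}

We use one result on support submodularity. It is established in the proof of~\cite[Theorem~1.3]{JLZ26a}.

\begin{proposition}[\cite{JLZ26a}]\label{prop:flow}
If $\cP$ is support submodular, then $F\le2\,\OPT$ for arbitrary release dates.
\end{proposition}

The rest of this section is valid for every polytope. We first choose the weights for averaging the prices.

\begin{lemma}\label{lem:kernel}
Let $u_0>1$, and put
\[
b=\frac{3u_0^2+1}{4u_0},\qquad\Theta=\frac1{2u_0}+\frac1{4b}\ln\frac{u_0}{u_0-b}.
\]
There is a function $K(s,t)\ge0$, defined for $0<s\le t$, such that
\[
\int_0^tK(s,t)\dd s=\Theta\quad\text{for all }t>0,
\qquad
\Bigl(\int_s^C\sqrt{K(s,t)}\dd t\Bigr)^2\ge C-bs\quad\text{for all }C\ge s>0.
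\]
\end{lemma}
\begin{proof}
Note that $u_0-b=(u_0^2-1)/(4u_0)>0$. Let $\alpha>0$ satisfy $\alpha^{-2}=4u_0(u_0^2-1)$. Define $G(u)=\alpha(u^2-1)$ for $1\le u\le u_0$, and $G(u)=\sqrt{u-b}$ for $u\ge u_0$. The function $\alpha^2(u^2-1)^2$ is convex for $u\ge1$, and at $u_0$ it has value $u_0-b$ and slope $1$. Hence $G$ is continuously differentiable and increasing, and $G(u)^2\ge u-b$ for all $u\ge1$.

Put $K(s,t)=G'(t/s)^2/s$. Then $\int_s^C\sqrt{K(s,t)}\dd t=\sqrt s\,G(C/s)$, which gives the inequality. Substituting $u=t/s$ gives
\[
\int_0^tK(s,t)\dd s=\int_1^\infty\frac{G'(u)^2}{u}\dd u
=2\alpha^2(u_0^2-1)+\int_{u_0}^\infty\frac{\dd u}{4u(u-b)}=\Theta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:kernel}
For $b$ and $\Theta$ as in Lemma~\ref{lem:kernel}, every PSP instance satisfies $\PF\le b\cdot\OPT+\Theta F$.
\end{proposition}
\begin{proof}
Let $x(s)=\int_s^\infty K(s,t)q(t)\dd t$ for $s>0$. Subadditivity, homogeneity, and \eqref{eq:price} give
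\[
\int_0^\infty h(x(s))\dd s\le\int_0^\infty h(q(t))\int_0^tK(s,t)\dd s\dd t\le\Theta F.
\]
Fix a job $j$ and a time $s\in(r_j,C_j^*)$. If $s<C_j$, then \eqref{eq:size} and the Cauchy--Schwarz inequality yield
\[
x_j(s)\,\frac{p_j}{w_j}\ge\int_s^{C_j}K(s,t)q_j(t)\dd t\cdot\int_s^{C_j}\frac{\dd t}{q_j(t)}\ge C_j-bs\ge C_j-bC_j^*.
\]
If $s\ge C_j$, the outer inequality also holds, because $b>1$ makes its right-hand side negative. By Lemma~\ref{lem:budget}, $\sum_jw_j(C_j-bC_j^*)\le\Theta F$. The schedule $y^*$ was arbitrary, so the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Take $u_0=15/8$. Then $b=\frac{739}{480}<1.53959$ and $\Theta=\frac4{15}+\frac{120}{739}\ln\frac{900}{161}<0.54613$. Propositions~\ref{prop:flow} and~\ref{prop:kernel} give $\PF\le(b+2\Theta)\,\OPT\le2.632\cdot\OPT$.
\end{proof}

\section{Lattice-Submodular PSP}\label{sec:lattice}

Throughout this section, $\cQ$ is lattice submodular. We prove that $\PF\le\frac94\sum_jw_jC_j^*$.

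\subsection{Piles and Rearrangement}

A \emph{pile} is a finite Borel measure $\mu$ on $\RR^n_{\ge0}$ with bounded support. Its \emph{value} is $h(\mu)=\int h\dd\mu$. Its \emph{counts} are the numbers $\mu_j(\lambda)=\mu\{x\mid x_j>\lambda\}$ for jobs $j$ and \emph{levels} $\lambda>0$. A pile is \emph{sorted} if it is concentrated on a chain of the coordinate-wise order. We write $\{x_\theta\}_{\theta\in I}$ for the image of Lebesgue measure on $I$ under $\theta\mapsto x_\theta$.

Let $N=(N_j)_j$ consist of bounded, nonincreasing, right-continuous functions $N_j\colon\RR_{>0}\to\RR_{\ge0}$ that vanish for large $\lambda$. Define the nonincreasing curve
\begin{equation}\label{eq:quantile}
x_j(\tau)=\sup\{\lambda\mid N_j(\lambda)>\tau\},\qquad\tau\ge0,
\end{equation}
where $\sup\emptyset=0$ here and below. With $T=\max_j\sup N_j$, the pile $\pile(N)=\{x(\tau)\}_{\tau\in[0,T)}$ is sorted and has counts $N$. Up to mass at the origin, it is the only sorted pile with these counts. Put $L=\max_jh(\mathbf 1_{\{j\}})$.

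\begin{lemma}[Rearrangement]\label{lem:sort}
If $\mu$ is a sorted pile and $\nu$ is any pile, then
\[
h(\mu)\le h(\nu)+L\sum_j\int_0^\infty\bigl(\mu_j(\lambda)-\nu_j(\lambda)\bigr)^+\dd\lambda.
\]
\end{lemma}
\begin{proof}
Let $\nu^*$ be the sorted pile with the counts of $\nu$. Lorentz's inequality~\cite{Lor53,Bac19} states that $h(\nu^*)\le h(\nu)$ for every continuous $h$ that is submodular on the lattice and vanishes at the origin. (For finitely many atoms of equal mass, run a sorting network whose gates replace $x,x'$ by $x\vee x'$ and $x\wedge x'$. The general case follows by approximation.)

Let $x(\tau)$ and $x'(\tau)$ be the curves \eqref{eq:quantile} of $\mu$ and $\nu^*$. Monotonicity and subadditivity give
\[
h(x(\tau))\le h(x'(\tau))+L\sum_j\bigl(x_j(\tau)-x'_j(\tau)\bigr)^+.
\]
Integrate over $\tau$. The integrals $\int(x_j-x_j')^+\dd\tau$ and $\int(\mu_j-\nu_j)^+\dd\lambda$ measure the same planar region, which proves the claim.
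\end{proof}

We need a version for piles that move.

\begin{lemma}\label{lem:step}
For small $\eps\ge0$, let $\mu^\eps$ be piles with a common bounded support, such that $|\mu^\eps_j(\lambda)-\mu^0_j(\lambda)|=O(\eps)$ uniformly in $j$ and $\lambda$. Let $\In$ and $\Out$ be piles such that $\mu^0+\Out$ is sorted. Suppose that, for every $j$ and almost every $\lambda$,
\[
\limsup_{\eps\downarrow0}\frac{\mu^0_j(\lambda)-\mu^\eps_j(\lambda)}{\eps}\le\In_j(\lambda)-\Out_j(\lambda).
\]
Then $\limsup_{\eps\downarrow0}\bigl(h(\mu^0)-h(\mu^\eps)\bigr)/\eps\le h(\In)-h(\Out)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sort} to $\mu^0+\eps\cdot\Out$ and $\mu^\eps+\eps\cdot\In$, and divide by $\eps$. The error term tends to zero by dominated convergence.
\end{proof}

\subsection{The Maximal Function}

Fix parameters $c\ge0$ and $k>0$. We will use both $c=0$ and $c=1$. For a level $\lambda>0$, let
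\[
f_j(t,\lambda)=\begin{cases}1+c-\lambda/q_j(t)&\text{if $j$ is active at time $t$,}\\0&\text{otherwise.}\end{cases}
\]
We split the contribution of job $j$ at time $s$ into a past part and a future part:
\[
M_j^-(s,\lambda)=\max_{0\le r\le s}\int_r^s\bigl(f_j(t,\lambda)-1\bigr)\dd t,
\qquad
M_j^+(s,\lambda)=\int_s^\infty f_j(t,\lambda)\dd t.
\]
Let $M_j=M_j^-+M_j^+$ for $s\ge r_j$, and $M_j=0$ for $s<r_j$. These functions are continuous and nonincreasing in $\lambda$. They define three vectors:
\begin{align*}
g_j(s)&=\sup\{\lambda\mid M_j^-(s,\lambda)>0\},\\
\beta_j(s)&=\sup\{\lambda\mid M_j(s,\lambda)>ks\},\\
\Lambda_j(s)&=\sup\{\lambda\mid M_j(s,\lambda)>0\}.
\end{align*}
Our aim is to bound $\int h(\beta(s))\dd s$. For $\theta\ge0$, we abbreviate
\[
v_\theta(s)=g(s)\vee\theta q(s).
\]
We will use the following observations.
\begin{enumerate}
\item[(a)] All three vectors are bounded by $\bar\lambda=(1+c)\max_{j,t}q_j(t)$, because $f_j\le0$ at higher levels. They vanish for $s\ge(1+c)\max_jC_j$.
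\item[(b)] Uniformly in $\lambda\le\bar\lambda$, the function $M_j^-$ is Lipschitz in $s$, and so is $M_j$ on $[r_j,\infty)$.
\item[(c)] Suppose that $s$ is not an event. If $M_j^-(s,\lambda)>0$, then $\partial_sM_j^-=f_j-1$. Otherwise, the right derivative of $M_j^-$ is $(f_j-1)^+$.
\item[(d)] Where $M_j$ is positive, it is strictly decreasing in $\lambda$. For $r_j\le s<C_j$, this holds because $M_j^+$ is strictly decreasing. For $s\ge C_j$, we have $M_j=M_j^-$, and a positive maximum is attained on an interval that overlaps $[r_j,C_j)$.
\end{enumerate}

We first account for the past.

\begin{lemma}\label{lem:past}
It holds that $\displaystyle\int_0^\infty\int_c^{1+c}h(v_\theta(s))\dd\theta\dd s\le\frac{(1+c)^2}{2}F$.
\end{lemma}
\begin{proof}
Let $\Psi(s)$ be the value of $\pile(M^-(s,\cdot))$. By (b) and Lemma~\ref{lem:sort}, $\Psi$ is Lipschitz. Fix a time $s>0$ that is not an event and at which $\Psi$ is differentiable. We apply Lemma~\ref{lem:step} with
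\[
\mu^\eps=\pile(M^-(s-\eps,\cdot)),\qquad
\In=\{\theta q(s)\}_{\theta\in[0,1+c]},\qquad
\Out=\{v_\theta(s)\}_{\theta\in[c,1+c]}.
\]
All vectors of $\mu^0$ are at most $g(s)$, so $\mu^0+\Out$ is sorted. Note that $\In_j(\lambda)=f_j(s,\lambda)^+$.

If $\lambda<g_j(s)$, then $\Out_j(\lambda)=1$, and the difference quotient tends to $f_j-1$ by (c). If $\lambda>g_j(s)$, then $\mu_j^0(\lambda)=0$, so the difference quotient is nonpositive, while $\Out_j(\lambda)\le\In_j(\lambda)$. The hypothesis holds in both cases, and we obtain
\[
\Psi'(s)+\int_c^{1+c}h(v_\theta(s))\dd\theta\le\frac{(1+c)^2}2\,h(q(s)).
\]
Integrate over $s$, and use $\Psi(0)=0$, $\Psi\ge0$, and \eqref{eq:price}.
\end{proof}

\subsection{A Stack of Limited Depth}

For $x\in\RR^n_{\ge0}$, let
\[
\Delta_\theta(x,s)=h(x\vee v_\theta(s))-h(v_\theta(s))
\]
be the marginal value of $x$ over $v_\theta(s)$. The next lemma bounds $h(\beta)$ in terms of the \emph{excess}
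\[
E(s)=\int_c^\infty\Delta_\theta(\beta(s),s)\dd\theta-\int_{1+c}^\infty\Delta_\theta(\Lambda(s),s)\dd\theta.
\]
Both integrals are finite. To see this, choose $\bar\theta>1+c$ with $\bar\theta q_j(s)\ge\bar\lambda$ whenever $j$ is active at time $s$. An inactive job has $\Lambda_j(s)=g_j(s)$. Hence $\beta(s)\le\Lambda(s)\le v_{\bar\theta}(s)$, and both integrands vanish for $\theta\ge\bar\theta$.

\begin{lemma}\label{lem:stack}
It holds that $\displaystyle(k+1)\int_0^\infty h(\beta(s))\dd s\le\frac{(1+c)^2}2F+\int_0^\infty E(s)\dd s$.
\end{lemma}
\begin{proof}
Let $N_j(s,\lambda)=\min\{\max\{M_j(s,\lambda),0\},ks\}$, and let $\Phi(s)$ be the value of $\pile(N(s,\cdot))$. By (b) and Lemma~\ref{lem:sort}, $\Phi$ is Lipschitz between release dates. At a release date the counts can only jump upwards, so the same is true of $\Phi$. Since $\Phi$ vanishes at $0$ and for large $s$, we have
\begin{equation}\label{eq:phi}
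\int_0^\infty\Phi'(s)\dd s\le0.
\end{equation}

Fix a time $s>0$ that is not an event and at which $\Phi$ is differentiable. We omit the argument $s$ from the vectors. Apply Lemma~\ref{lem:step} with $\mu^\eps=\pile(N(s+\eps,\cdot))$ and
\[
\In=\{\beta\vee v_\theta\}_{\theta\in[c,\bar\theta]},\qquad
\Out=(k+1)\,\delta_\beta+\{\Lambda\vee v_\theta\}_{\theta\in[1+c,\bar\theta]},
\]
where $\delta_\beta$ is the unit mass at $\beta$. All vectors of $\mu^0$ lie between $\beta$ and $\Lambda$, so $\mu^0+\Out$ is sorted.

Let $\partial$ denote the right derivative in $s$, and put $m=\bar\theta-1-c$. We must check that $-\partial N_j\le\In_j-\Out_j$ at almost every level $\lambda$.
\begin{itemize}
\item Let $\lambda<\beta_j$. Then $-\partial N_j=-k$, while $\In_j=m+1$ and $\Out_j=k+1+m$.
\item Let $\beta_j<\lambda<\Lambda_j$ and $\lambda<g_j$. By (d), $0<M_j<ks$, so $N_j=M_j$ near $s$. By (c), $-\partial N_j=f_j-(f_j-1)=1$. We have $\In_j=m+1$ and $\Out_j=m$.
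\item Let $\beta_j<\lambda<\Lambda_j$ and $\lambda>g_j$. Again $N_j=M_j$ near $s$. Now $M_j^-=0$ and $M_j^+>0$, so $j$ is active. By (c), $-\partial N_j=f_j-(f_j-1)^+=\min\{f_j,1\}$. We have $\Out_j=m$. The count $\In_j$ is the measure of the set of $\theta\in[c,\bar\theta]$ with $\theta>\lambda/q_j$. Since $\bar\theta-\lambda/q_j=m+f_j$, this measure is at least $m+\min\{f_j,1\}$.
\item Let $\lambda>\Lambda_j$. Then $N_j=0$, so $-\partial N_j\le0$. Both counts measure the $\theta$ for which coordinate $j$ of $v_\theta$ exceeds $\lambda$, and $\In$ ranges over the larger interval. Hence $\In_j\ge\Out_j$.
\end{itemize}
Lemma~\ref{lem:step} now gives
\begin{align*}
(k+1)\,h(\beta)
&\le\Phi'(s)+\int_c^{\bar\theta}h(\beta\vee v_\theta)\dd\theta-\int_{1+c}^{\bar\theta}h(\Lambda\vee v_\theta)\dd\theta\\
&=\Phi'(s)+\int_c^{1+c}h(v_\theta)\dd\theta+E(s).
\end{align*}
Integrate over $s$, and use \eqref{eq:phi} and Lemma~\ref{lem:past}.
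\end{proof}

\subsection{Bounding the Excess}

For a job $j$ that is active at time $s$, let $X_j(s)=\int_s^{C_j}\dd t/q_j(t)$. For $\kappa>0$, define
\[
z_j^\kappa(s)=\frac{(C_j-s-\kappa s)^+}{X_j(s)}\quad\text{if }j\in A(s),
\]
and $z_j^\kappa(s)=0$ otherwise. Let $Z(\kappa)=\int_0^\infty h(z^\kappa(s))\dd s$. These quantities do not depend on $c$ or $k$.

\begin{lemma}\label{lem:credit}
For $\theta>c$, put $\theta'=\sqrt{\theta^2+1+2c}$, $a=\theta/\theta'$, and $\gamma=(1+c)(1-a)$. At every time $s$,
\[
\Delta_\theta(\beta(s),s)\le a\,\Delta_{\theta'}(\Lambda(s),s)+\gamma\,h(z^{k/\gamma}(s)).
\]
\end{lemma}
\begin{proof}
We omit the argument $s$. Consider a job with $\beta_j>g_j$. At all levels between these two values, $M_j^-=0$ and $M_j^+>ks$. So $j$ is active, and $M_j^+=(1+c)(C_j-s)-\lambda X_j$. Together with $M_j\ge M_j^+$, this shows
\[
\beta_j\le\frac{(1+c)(C_j-s)-ks}{X_j}
\qquad\text{and}\qquad
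\Lambda_j\ge\frac{(1+c)(C_j-s)}{X_j}.
\]
Thus $\beta_j-a\Lambda_j\le\gamma z_j^{k/\gamma}$. Every other job has $\beta_j\le g_j$. It follows that $\beta\vee v_\theta\le(a\Lambda\vee v_\theta)+\gamma z^{k/\gamma}$, and therefore
\[
\Delta_\theta(\beta)\le h(a\Lambda\vee v_\theta)-h(v_\theta)+\gamma\,h(z^{k/\gamma}).
\]
Let $v'=av_{\theta'}=ag\vee\theta q$, and note that $v'\le v_\theta$. The vectors $a\Lambda\vee v'$ and $v_\theta$ have join $a\Lambda\vee v_\theta$, and their meet is at least $v'$. Submodularity, monotonicity, and homogeneity give
\[
h(a\Lambda\vee v_\theta)-h(v_\theta)\le h(a\Lambda\vee v')-h(v')=a\,\Delta_{\theta'}(\Lambda).\qedhere
\]
\end{proof}

The map $\theta\mapsto\theta'$ is chosen so that the terms with $\Lambda$ cancel after integration.

\begin{proposition}[Maximal inequality]\label{prop:max}
For all $c\ge0$ and $k>0$,
\[
(k+1)\int_0^\infty h(\beta(s))\dd s\le\frac{(1+c)^2}2F+(1+c)\int_0^1Z\Bigl(\frac{k\,(u^2+1+2c)}{2(1+c)\,u^2}\Bigr)\dd u.
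\]
\end{proposition}
\begin{proof}
The map $\theta\mapsto\theta'$ sends $(c,\infty)$ onto $(1+c,\infty)$ and has derivative $a$. Integrating Lemma~\ref{lem:credit} over $\theta$ and then over $s$ therefore gives
\[
\int_0^\infty E(s)\dd s\le\int_c^\infty\gamma\,Z(k/\gamma)\dd\theta.
\]
Substitute $u=\theta'-\theta$, which decreases from $1$ to $0$. We have $\dd u=-(1-a)\dd\theta$, so $\gamma\dd\theta=-(1+c)\dd u$. Moreover, $\theta'=(u^2+1+2c)/(2u)$ and $1-a=u/\theta'$, so $\gamma=2(1+c)u^2/(u^2+1+2c)$. The claim follows from Lemma~\ref{lem:stack}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}

We start from a crude bound on $Z$ and improve it with Proposition~\ref{prop:max}.

\begin{lemma}\label{lem:Z}
Let $\eta=1-\pi/4$. For every $\kappa>0$,
\[
Z(\kappa)\le\Bigl(\frac{\eta}{\kappa}+\frac{1/2-\eta}{\kappa+1}\Bigr)F.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the image of Lebesgue measure on $[0,1]\times[0,\max_jC_j]$ under $(\theta,t)\mapsto\theta q(t)$. By \eqref{eq:price}, $h(\nu)\le F/2$. The counts of $\nu$ are $\nu_j(\lambda)=\int_{r_j}^{C_j}(1-\lambda/q_j(t))^+\dd t$. Let $x(\tau)$ be their curve \eqref{eq:quantile}. If $\lambda<z_j^\kappa(s)$, then $\nu_j(\lambda)\ge C_j-s-\lambda X_j(s)>\kappa s$. Hence $z^\kappa(s)\le x(\kappa s)$, and Lemma~\ref{lem:sort} gives
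\begin{equation}\label{eq:crude}
Z(\kappa)\le\int_0^\infty h(x(\kappa s))\dd s\le\frac{h(\nu)}\kappa\le\frac F{2\kappa}.
\end{equation}

Now take $c=0$ and $k=\kappa$. Then $f_j\le1$, so $M_j^-=0$ and $\beta=z^\kappa$. Proposition~\ref{prop:max} and \eqref{eq:crude} yield
\[
(\kappa+1)\,Z(\kappa)\le\frac F2+\frac F\kappa\int_0^1\frac{u^2}{u^2+1}\dd u=\Bigl(\frac12+\frac\eta\kappa\Bigr)F.
\]
Dividing by $\kappa+1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take $c=1$ and $k=5/4$. The argument of $Z$ in Proposition~\ref{prop:max} is then $\kappa(u)=5(u^2+3)/(16u^2)$. We compute
\begin{align*}
\int_0^1\frac{\dd u}{\kappa(u)}&=\frac{16}5\Bigl(1-\frac{\pi\sqrt3}6\Bigr)<0.298,\\
\int_0^1\frac{\dd u}{\kappa(u)+1}&=\frac{16}{21}\Bigl(1-\sqrt{5/7}\,\arctan\sqrt{7/5}\Bigr)<0.203.
\end{align*}
Since $\eta<0.215$ and $1/2-\eta<0.286$, Proposition~\ref{prop:max} and Lemma~\ref{lem:Z} give
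\[
\frac94\int_0^\infty h(\beta(s))\dd s\le\bigl(2+2\,(0.215\cdot0.298+0.286\cdot0.203)\bigr)F\le\frac94F.
\]

It remains to bound $\beta$ from below. For $s\ge r_j$, choose $r=r_j$ in the definition of $M_j^-$. By \eqref{eq:size},
\[
M_j(s,\lambda)\ge2(C_j-r_j)-\lambda\,\frac{p_j}{w_j}-(s-r_j).
\]
The right-hand side exceeds $\frac54s$ whenever $\lambda<\frac{w_j}{p_j}(2C_j-r_j-\frac94s)$. So $\beta$ satisfies \eqref{eq:goal}, and Lemma~\ref{lem:budget} shows that
\[
\sum_jw_j\Bigl(2C_j-r_j-\frac94C_j^*\Bigr)\le F=\sum_jw_j(C_j-r_j).
\]
This is $\PF\le\frac94\sum_jw_jC_j^*$. Taking $\cQ=\cP$ and the infimum over $y^*$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonmigratory}]
Let machine $i$ process job $j$ at speed $s_{ij}$, and let $J_i$ be the set of jobs that $y^*$ assigns to machine $i$. The rates of $y^*$ lie in
\[
\cQ=\Bigl\{y\ge0\Bigm|\sum_{j\in J_i}y_j/s_{ij}\le1\text{ for all }i\Bigr\}\subseteq\cP.
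\]
The support function $h_\cQ(x)=\sum_i\max_{j\in J_i}s_{ij}x_j$ is a sum of maxima and hence submodular on the lattice. So the preceding proof applies.
\end{proof}

\section{A Randomized Lower Bound}\label{sec:lower}

Exponential processing requirements go back to the single-machine bound of~\cite{MPT94}. We count completions through attained processing, as in~\cite[Section~7.1]{JLZ26a}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are $15$ machines of unit speed and $12$ classes of unit-weight jobs. Three machines are shared by all classes, and each class has one private machine. Let $N$ be large, and put
\[
\xi=\ln2,\qquad r=\frac14\int_0^\xi ae^{-a}\dd a=\frac{1-\ln2}8.
\]
Each class receives $N$ \emph{early} jobs at time $0$. A uniformly random class $I$ receives $15N$ \emph{late} jobs at time $rN$. The processing requirements are exponential with mean $1$, and they are independent of each other and of $I$.

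\paragraph{The cost of an algorithm.}
Fix a deterministic nonclairvoyant algorithm, and let $Y_j(t)$ be the processing that job $j$ has received by time $t$. In this proof, $C_j$ refers to this algorithm. Condition on $I$ and on all requirements other than $p_j$. Let $x$ be the processing that $j$ would receive by time $t$ if it never completed. Then $Y_j(t)=\min\{p_j,x\}$, whose mean is $1-e^{-x}=\Pr[p_j\le x]$. Hence
\[
\Pr[C_j\le t\mid I]=\EX[Y_j(t)\mid I].
\]

Let $U(\tau)N$ be the expected number of jobs that are unfinished at time $\tau N$, including those not yet released. There are $27N$ jobs and $15$ machines, so $U(\tau)\ge27-15\tau$ for all $\tau\ge0$.

Before time $rN$, the schedule is independent of $I$. So class $I$ receives at most $15rN/12$ units of processing by then in expectation. Afterwards, its total rate is at most $4$. The class has $16N$ jobs, so for $\tau\ge r$ we get
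\[
U(\tau)\ge16-\frac{15r}{12}-4(\tau-r)=16+d-4\tau,\qquad\text{where }d=\frac{11r}4.
\]
The two bounds meet at $\tau=1-d/11$, which is larger than $r$. Use the first bound before this point and the second after it. This gives
\[
\EX\Bigl[\sum_jC_j\Bigr]=N^2\int_0^\infty U(\tau)\dd\tau\ge\Bigl(\frac{(16+d)^2}8+\frac{(11-d)^2}{22}\Bigr)N^2>37.818\,N^2.
\]

\paragraph{The optimal cost.}
Run each class other than $I$ on its private machine, shortest job first. The minimum of two requirements has mean $1/2$, so each of these $11$ classes costs $N^2/4+O(N)$ in expectation.

Class $I$ gets its private machine and the three shared ones. Let $S$ be the set of its early jobs with $p_j\le\xi$, and let $p(S)$ be their total size. List the jobs of $S$ by increasing size, followed by all other jobs of the class by increasing size. Start the jobs in this order, each on the first machine that becomes free.

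When all of $S$ has been assigned, the four loads differ by at most $\xi$. So no job outside $S$ starts before time $p(S)/4-\xi$. Delaying the whole schedule of class $I$ by $D=(rN-p(S)/4+\xi)^+$ therefore makes it respect the release dates. The sum $p(S)$ has mean $4rN$ and variance $O(N)$, so $\EX[D]=O(\sqrt N)$.

Job $j$ completes by time $D+p_j+\frac14\sum_ip_i$, where the sum ranges over its predecessors in the list. Each pair of jobs thus contributes a quarter of the size of its first job. This is the smaller job of the pair, unless a job of $S$ precedes a shorter late job. For a given early job and a given late job, the expected surplus from this exception is
\[
\sigma=\int_0^\xi\int_0^{a}(a-a')\,e^{-a-a'}\dd a'\dd a=\frac{1-e^{-2\xi}}2-\xi e^{-\xi}=\frac38-\frac{\ln2}2.
\]
Class $I$ has at most $128N^2$ pairs, and $15N^2$ of them consist of an early and a late job. Altogether,
\[
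\EX[\OPT]\le\Bigl(\frac{11}4+\frac{64+15\sigma}4\Bigr)N^2+O(N^{3/2})\le18.857\,N^2+O(N^{3/2}).
\]

A randomized algorithm is a distribution over deterministic ones, so its expected cost on this random instance also exceeds $37.818\,N^2$~\cite{Yao77}. Letting $N\to\infty$ shows that its competitive ratio is at least $37.818/18.857>2.005$.
\end{proof}

\section{Conclusion}

\paragraph{Proportional Fairness.}
With release dates, the ratio of PF lies in $[2.19,\,2.25]$ on lattice-submodular polytopes and in $[2.19,\,2.632]$ on support-submodular polytopes. The proof of the smaller bound sorts vectors in which one job appears at several different levels. Support submodularity only allows one level per job. We leave open whether $9/4$ holds for the larger class, and in particular for unrelated machines with migration.

\paragraph{Other algorithms.}
The single-machine ratio of $2$ extends to support-submodular polytopes for uniform release dates, but not for arbitrary ones. The best possible nonclairvoyant ratio remains unknown. For restricted assignment, it lies between $2.005$ and $2.25$.

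\end{document}
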